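\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\W{\mathbb{W}}
\def\g{\mathfrak{g}}
\def\fu{\mathfrak{u}}
\def\fh{\mathfrak{h}}
\def\fk{\mathfrak{k}}
\def\fso{\mathfrak{so}}
\def\fsp{\mathfrak{sp}}
\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}
\def\cO{\mathcal{O}}
\def\Hom{\operatorname{Hom}}
\def\pr{\operatorname{pr}}
\numberwithin{equation}{section}
\begin{document}

\title[The optimal lower bound for the Whittaker range]{The optimal lower bound for the Whittaker range of the generalized metaplectic theta lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For odd $r\ge3$, the generalized theta lift takes cuspidal representations of the $r$-fold cover of $Sp_{2n}$ to the $r$-fold cover of $SO_{2k}$. Assuming two conjectures, Friedberg and Ginzburg showed that the lift can be generic only when $n-\frac{r-1}{2}\le k\le n+\frac{r+1}{2}$. Over a number field, we prove this without hypotheses for generic cuspidal representations, and we show that it is false for general ones. The correct bounds are $n-r\le k\le n+\frac{r+1}{2}$. We prove them unconditionally, and we show that $k=n-r$ occurs for $n=r+2$ and for every $n\ge 3(r+1)/2$. The new generic lifts come from an obstruction at the complex places.
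\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A theta lift carries an automorphic representation of a symplectic group to each member of a tower of orthogonal groups, and one would like to know where in the tower the lift has a Whittaker coefficient. For the classical lift of a generic cuspidal representation this was settled by Ginzburg, Rallis and Soudry \cite{G-R-S1}. Friedberg and Ginzburg constructed a theta lift for covers of any odd degree in \cite{F-G2}, and took up the same question for it in \cite{F-G3}. In this paper we determine how early in the tower a generic lift can appear.

Let $r=2r_1+1\ge3$, let $F$ be a number field containing the $r$-th roots of unity, and let $\A$ be its ring of adeles. Every archimedean place of $F$ is complex. Let $\pi$ be a genuine irreducible cuspidal automorphic representation of $Sp_{2n}^{(r)}(\A)$. For $k\ge2$ let $\sigma_{n,k}(\pi)$ be its lift to the $r$-fold cover of the split group $SO_{2k}(\A)$. We call the lift generic if it has a nonzero Whittaker coefficient for some generic character.

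The main theorem of \cite{F-G3} rests on two conjectures about the theta representations $\Theta_{2N}$ of $Sp_{2N}^{(r)}(\A)$. The Orbit Conjecture asserts that $\Theta_{r-1}$ is generic for every generic character. The Descent Conjecture asserts that a certain Fourier--Jacobi coefficient of $\Theta_{2N}$ lies in the residual spectrum and is a multiple of the theta representation of a $2r$-fold cover. The first part of that theorem is the following.

\begin{theorem}[\cite{F-G3}, Theorem 2]\label{old}
Assume the Orbit and Descent Conjectures. If $\sigma_{n,k}(\pi)$ is generic, then $n-\frac{r-1}{2}\le k\le n+\frac{r+1}{2}$.
\end{theorem}

The remaining parts characterize genericity within this interval, the {\sl Whittaker range}, by periods of $\pi$. The upper bound is proved there unconditionally. Without the Descent Conjecture, the lower bound is obtained when $\pi$ has an unramified component in general position. We shall prove the following result, which assumes no conjecture.

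\begin{theorem}\label{main}
Let $r\ge3$ be odd.
\begin{enumerate}
\item\label{m1} If $\sigma_{n,k}(\pi)$ is generic, then $n-r\le k\le n+\frac{r+1}{2}$.
\item\label{m2} Suppose that $n=r+2$ or $n\ge 3(r+1)/2$. Then there is a cuspidal $\pi$ such that $\sigma_{n,n-r}(\pi)$ is generic. In fact this lift contains generic cusp forms.
\item\label{m3} Suppose that $\pi$ is generic, or merely that one archimedean component of $\pi$ is generic. Then $\sigma_{n,k}(\pi)=0$ for $k<n-\frac{r-1}{2}$.
\end{enumerate}
\end{theorem}

Thus the conclusion of Theorem~\ref{old} holds unconditionally for generic $\pi$. For general $\pi$ its lower bound must be moved by exactly $\frac{r+1}{2}$. So one of the two hypotheses fails, and we locate the failure.

\begin{corollary}\label{descent}
The descent of $\Theta_{2r}$ to $Sp_{r+1}^{(2r)}(\A)$ contains nonzero cusp forms. Hence the Descent Conjecture, as formulated in \cite{F-G3}, Conjecture 2, is false for every odd $r\ge3$.
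\end{corollary}

Some questions are left open. We do not determine which $k$ strictly between the two bounds occur. Part~\ref{m2} omits the ranks $r+3\le n\le(3r+1)/2$, of which there are none when $r=3$. We do not address the Orbit Conjecture; by \cite{F-G3}, Proposition 7, the upper bound is attained precisely when $\Theta_{r-1}$ is generic.

The examples in part~\ref{m2} are lifts from the full orthogonal group. We start from a generic cuspidal representation $\sigma$ of the cover of $O_{2k}$, and twist it by the determinant at two places in order to delay its first occurrence in the symplectic tower. This device is familiar from the classical correspondence; see M\oe glin \cite{M}. The new point is the size of the delay when one of the places is complex. There the cover splits and $\Theta_{2N}$ has the non-integral parameter $(N/r,\dots,1/r)$. We show that a suitable twist of $\sigma$ then cannot occur before rank $k+r$. Part~\ref{m1}, whose proof is independent of this, shows that it occurs no later.

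The paper is arranged as follows. Section~\ref{basic} fixes the notation and states the results that we quote. Section~\ref{complex} proves a polynomial identity for the lifting at a complex place. Identities of this kind for classical dual pairs appear in Protsak \cite{Pr}, and the idea of tensoring Whittaker vectors with the standard representation comes from finite $W$-algebras \cite{B-K}. The identity gives part~\ref{m3}, a short new proof of the upper bound, and the obstruction just described. Section~\ref{tower} treats the lift from the orthogonal group. Section~\ref{below} proves the lower bound by unfolding an Eisenstein series, in the manner of \cite{G-R-S2} and \cite{F-G3}. The difference is that we realize $\Theta_{2N}$ itself as a residue, rather than its descent. Section~\ref{sigma} constructs $\sigma$, and Section~\ref{edge} proves part~\ref{m2} and the Corollary.

\section{Notation, Fourier Coefficients and Root Exchange}\label{basic}

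We write $[H]=H(F)\backslash H(\A)$ and fix a nontrivial character $\psi$ of $F\backslash\A$. Representations are taken on their smooth vectors. Unipotent groups, the groups at a complex place, and pro-$p$ groups with $p\nmid 2r$ lift canonically to the covers. Other subgroups of a symplectic group carry the induced cover, which we omit from the notation. Every integrand below descends to the linear group.

On a symplectic or orthogonal Lie algebra put $\kappa(x,y)=\frac12\operatorname{tr}(xy)$ and $\psi_z(\exp x)=\psi(\kappa(z,x))$. If $\psi_z$ is a character of a unipotent group $R$, put
$$\xi^{R,z}(g)=\int_{[R]}\xi(ug)\psi_z^{-1}(u)\,du.$$
We identify a symplectic Lie algebra with the symmetric square of its standard representation, and write $E_1\cdot E_2$ for the product of two subspaces. If $E$ is isotropic, $N_E$ is the unipotent radical of its stabilizer.

Let $V$ be a quadratic space of dimension $m$ and $W$ a symplectic space of dimension $2n$. For $j\ge1$ let $S_j$ be the symplectic space with basis $s_1,\dots,s_{2j}$ and $\langle s_i,s_{2j+1-i}\rangle=(-1)^i$. Put
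$$\W=(V\otimes S_j)\oplus W,\qquad \dim\W=2N,\qquad G=Sp(\W),\qquad V_i=V\otimes s_i.$$
Give $V_i$ the weight $2j+1-2i$ and $W$ the weight $0$. This grades $\g=\fsp(\W)$. Let $f\in\g_{-2}$ send $s_i$ to $s_{i+1}$ and kill $W$. Put $\fu=\g_{\ge1}$ and $U=\exp\fu$, so that $\g_1=V_j\cdot W$. Let $\omega$ be the Weil representation of $U\rtimes(O(V)\times Sp(W))$ on which $\exp\g_{\ge2}$ acts by $\psi_f^{-1}$, and let $\theta_\phi$, $\phi\in\omega$, be its theta series. For an automorphic function $\xi$ on $G(\A)$ define
\begin{equation}\label{FJ}
FJ(\xi,\phi)(h,g)=\int_{[U]}\xi(uhg)\theta_\phi(uhg)\,du,\qquad h\in O(V)(\A),\ g\in Sp(W)(\A).
\end{equation}
When $m=1$ we call $J=U\rtimes Sp(W)$ a Jacobi subgroup of $G$. In that case we also allow $j=0$, with $J=Sp(W)$ and $\omega$ a Weil representation of $Sp(W)$.

{\sl For $j=r_1$ and $\xi\in\Theta=\Theta_{2N}$, the functions \eqref{FJ} are the kernels of the generalized theta lift} \cite{F-G2}. For $V$ split of dimension $2k$, the space $\sigma_{n,k}(\pi)$ is spanned by the restrictions to $SO(V)$ of their integrals against $\overline\varphi(g)$, $\varphi\in\pi$. We keep these integrals as functions on $O(V)$, which affects neither vanishing nor genericity.

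Choose a Lagrangian $W^+\subset W$, and put $U^\flat=U^\flat_{V,W}=\exp(\g_{\ge2}+V_j\cdot W^+)$. Realize $\omega$ in the Schwartz functions on $U$ that transform under $U^\flat$ by $\psi_f^{-1}$, with $O(V)$ acting by conjugation. Locally or globally, put $\xi_\phi=\int_{U^\flat\backslash U}\phi(u)\,u\xi\,du$. By the Dixmier--Malliavin theorem these vectors span the representation. Unfolding $\theta_\phi$ gives
\begin{equation}\label{flat}
FJ(\xi,\phi)(h,g)=(\xi_\phi)^{U^\flat,f}(hg)
\end{equation}
for all $h$, and for $g$ in the derived group of the stabilizer of $W^+$.

We use the following known properties of $\Theta_{2N}$.
\begin{enumerate}
\item[(T1)] It is irreducible, and is spanned by residues of the Siegel Eisenstein series induced from the theta representation $\Theta_{GL_N}$. Its constant terms along $N_E$, restricted to $Sp(E^\perp/E)$, lie in $\Theta_{2N-2\dim E}$ and are not all zero. At a complex place it is the spherical Langlands quotient with parameter $(N/r,\dots,1/r)$. See \cite{F-G1}, Section 2.
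\item[(T2)] The Fourier coefficients of $\Theta_{GL_N}$ along a maximal unipotent subgroup vanish for every character that is nontrivial on $r$ consecutive simple root groups (\cite{C}, Theorem 1.1).
\item[(T3)] The unique maximal orbit supporting a Fourier coefficient of $\Theta_{2mr}$ is $(r^{2m})$, and that of $\Theta_{2r-2}$ is $((r-1)^2)$ (\cite{F-G2}, Theorem 1). For $z$ in a maximal orbit, the coefficient attached to {\sl any} rational grading in which $z$ has degree $-2$ is nonzero (\cite{G-G-S}, Section 8).
\item[(T4)] At almost every finite place, the nilpotent orbits in the local character expansion lie in $\{z: z^r=0\}$ (\cite{K-O-W}, Theorem 1.1, with the orbit computed in \cite{G-L-T}).
\end{enumerate}

Let $\rho_l$ be the space of functions \eqref{FJ} on $Sp_{2l}^{(2r)}(\A)$ obtained from $\xi\in\Theta_{2l+r-1}$, with $m=1$, $j=r_1$ and $h=1$. This is the descent. It depends on the quadratic line $V$. From \cite{F-G3} we use only the following unconditional form of its period criterion. It is proved in Sections 4--6 there, and is recorded in Section 7, in the proof of Proposition 11.

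\begin{proposition}[Friedberg--Ginzburg]\label{criterion}
Suppose that $k\ge2$ and $l=n-k+r_1+1\ge1$. Then $\sigma_{n,k}(\pi)$ is generic for a given generic character if and only if
\begin{equation}\label{period}
\int_{[J]}\overline{\varphi}(x)\,\theta_\phi(x)\,\eta(x)\,dx\neq0
\end{equation}
for some $\varphi\in\pi$, $\eta\in\rho_l$ and $\phi$. Here $J$ is the Jacobi subgroup, with $j=|n-l|$, of the larger of $Sp_{2n}$ and $Sp_{2l}$, and the function on the smaller group is inflated to $J$. The quadratic lines defining $\rho_l$ and $\theta_\phi$ depend on the generic character, and as the character varies every line occurs for $\rho_l$.
\end{proposition}

We turn to root exchange. Let $C,Y,Y'$ be unipotent subgroups of $G$. Suppose that $Y$ and $Y'$ are abelian, normalize $C$ and meet it trivially, and that $[Y,Y']\subset C$. Suppose that $\psi_f$ is a character of $CY$ and of $CY'$, trivial on $Y$ and $Y'$, and that $\psi_f([y,y'])$ is a perfect pairing. Let $H$ normalize the three groups, preserve their Haar measures, and fix $f$. We say that two groups are {\sl $H$-linked} if one is obtained from the other by a sequence of passages from $CY$ to $CY'$.

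\begin{lemma}\label{exchange}
Let $R$ and $R'$ be $H$-linked. As $\xi$ runs over an automorphic representation, the restrictions to $H(\A)$ of the $\xi^{R,f}$ and of the $\xi^{R',f}$ form the same space. At a complex place $v$, if there is a nonzero continuous $(R,\psi_f)$-equivariant $H$-map from $\Theta_v$ to a representation $\tau$ of $H(F_v)$, then the same is true for $R'$.
\end{lemma}
\begin{proof}
This is the argument of \cite{G-R-S3}, Section 7.1. For a $(CY,\psi_f)$-equivariant map $T$, put $T'(\xi)=\int_{Y'}T(y'\xi)\,dy'$. If $\xi=\int_Y\beta(y)\,y\xi_0\,dy$ with $\beta$ Schwartz, then $T(y'\xi)=\hat\beta(y')T(y'\xi_0)$. Hence the integral converges, and $T'(\xi)=T(\int\hat\beta(y')\,y'\xi_0\,dy')$. By Dixmier--Malliavin, $T$ and $T'$ have the same image. The map $T'$ is a $(CY',\psi_f)$-equivariant $H$-map. If $T(\xi)=\xi^{CY,f}|_H$, then Fourier inversion gives $T'(\xi)=\xi^{CY',f}|_H$.
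\end{proof}

\begin{lemma}\label{seesaw}
Let $V=V'\oplus L$ be an orthogonal sum. Put $W'=W\oplus(L\otimes S_j)$, with Lagrangian $W^++L_1+\dots+L_j$. Then $U^\flat_{V,W}$ and $U^\flat_{V',W'}U^\flat_{L,W}$ are $O(V')$-linked.
\end{lemma}
\begin{proof}
Put $\mathbb V=V_1+\dots+V_j$. For $0\le s<j$, give $V'_i$ the index $i$ and $L_i$ the index $i+s$. Let $R_s$ be the product of $U^\flat_{V,W}\cap N_{\mathbb V}$ with the group of all $1+x\in GL(\mathbb V)$ such that $x$ strictly lowers the index and has image in $V_1+\dots+V_{j-1}$. The two groups in the statement are $R_0$ and $R_{j-1}$. We pass from $R_{s-1}$ to $R_s$ with $C=R_{s-1}\cap R_s$ and
$$Y=\exp\bigoplus_{i\le j-s}\Hom(V'_{i+s},L_i),\qquad Y'=\exp\bigoplus_{i\le j-s}\Hom(L_i,V'_{i+s-1}).$$
The pairing is block triangular in $i$, with trace pairings on the diagonal, so it is perfect.
\end{proof}

Now write $W=E\oplus W_0\oplus E^*$ with $E\subset W^+$. Let $N_E\subset Sp(W)$ and $\mathbf N_E\subset G$ be the two unipotent radicals attached to $E$. For rational $x\in E^*\cdot V_1=\Hom(E,V)$ put
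\begin{equation}\label{xix}
\xi_x=\xi^{R,f+x},\qquad R=U^\flat_{V,W_0}\mathbf N_E.
\end{equation}
This is the coefficient attached to $f+x$ and to the grading in which $E$ and $E^*$ are given the new weights $\pm(2j+1)$.

\begin{lemma}\label{constant}
As $\xi$ runs over an automorphic representation, the restrictions to $O(V)\times SL(E)$ of the functions $\xi^{U^\flat N_E,f}$ and of the functions $\sum_x\xi_x$ form the same space.
\end{lemma}
\begin{proof}
For $s=j-1,\dots,1$ in turn, exchange $E^*\cdot V_s$ for $E\cdot V_{2j-s}$. Their bracket lies in $V_s\cdot V_{2j-s}$, and $\psi_f$ pairs them perfectly. The resulting group is normal in $R$, with quotient $E\cdot V_{2j}$. Expand along this quotient.
\end{proof}

\section{The Lifting at a Complex Place}\label{complex}

Fix an archimedean place $v$, and take $j=r_1$. In this section Lie algebras are complex and act by holomorphic derivatives at $v$. Everything applies equally to the antiholomorphic derivatives.

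Let $M$ be a module over $\fsp_{2n}$ or $\fso_m$, let $\mathrm{st}$ be the standard representation, and let $\mathrm{Cas}=\sum x_ax^a$ be the Casimir element, formed with $\kappa$-dual bases. On $M\otimes\mathrm{st}$ define
$$X=\tfrac12\left(\mathrm{Cas}_{M\otimes\mathrm{st}}-\mathrm{Cas}_M\otimes1\right)=c+\sum x_a\otimes x^a,$$
where $c=n+\frac12$ or $c=\frac{m-1}2$ respectively. We say that $M$ {\sl satisfies} the polynomial $q$ if $q(X)=0$. This means that the matrix entries of $q(X)$ annihilate $M$. Their span is stable under the antipode, so the property passes to duals as well as to subquotients.

We recall some standard facts; see \cite{Mo}, Chapter 7, for the characteristic identities and the Perelomov--Popov trace formulas. For an infinitesimal character $\lambda$ put $\chi_\lambda(u)=\prod(u^2-\lambda_i^2)$, and let $\nu_\lambda(x)$ be its order of vanishing at $x$.

\begin{enumerate}
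\item[(P1)] Every module satisfies a monic polynomial of degree $\dim\mathrm{st}$ with coefficients in the center of the enveloping algebra. For $\fsp_{2n}$ and infinitesimal character $\lambda$, this polynomial is $\chi_\lambda(u-\frac12)$.
\item[(P2)] The parameter of a representation induced from a character of a parabolic subgroup consists of one segment for each block. The representation satisfies $\prod(u-\frac12-x)$, where $x$ runs over the largest entries of the general linear segments, of their negatives, and of the classical segment. This is seen by filtering the tensor product of a generalized Verma module with $\mathrm{st}$.
\item[(P3)] If a nonzero $\fsp_{2n}$-module with infinitesimal character $\lambda$ satisfies $q$, then
$$\nu_\lambda(x)\le\nu_\lambda(x+1)+\operatorname{ord}_{x+1/2}q\qquad(x\ne-1).$$
Indeed, the trace over $\mathrm{st}$ of $(u-X)^{-1}$ is $\frac{2u+1}{2u}\bigl(\frac{\chi_\lambda(u+1/2)}{\chi_\lambda(u-1/2)}-1\bigr)$, and $q$ clears its poles.
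\item[(P4)] Suppose that $M$ satisfies $q$, and has a highest weight vector whose parameter (the weight plus the half sum of positive roots) begins with $i$ entries equal to $x$. Then $(u-\frac12-x)^i$ divides $q$. Indeed, if $M_1$ is the $\mathfrak{gl}_i$-module generated by the vector, then $X$ preserves $M_1\otimes\C^i$, and the trace there is $\bigl(\frac{u-x+1/2}{u-x-1/2}\bigr)^i-1$.
\end{enumerate}

Divide the numbers $i/r$, $|i|\le N$, into their $r$ classes modulo $\Z$. This exhibits $\Theta_v$ as the spherical subquotient of a representation as in (P2). Therefore $\Theta$ satisfies
\begin{equation}\label{p}
p(u)=\prod_{i=N-r+1}^N\Bigl(u-\frac12-\frac ir\Bigr)=u^r+p_1u^{r-1}+\dots+p_r,\qquad p_1=-N-\tfrac12.
\end{equation}

Let $\cN$ be the space of $\fu$-invariant linear forms on $\Theta\otimes\omega$, where the representations may be local or global. It is a module over $\fh=\fso(V)\times\fsp(W)$. Write $A$ and $D$ for the operators $X$ on $\cN\otimes V$ and on $\cN\otimes W$.

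\begin{proposition}\label{identity}
Let $\cN_0$ be an $\fh$-submodule of $\cN$. If $\cN_0$ satisfies $\mu(u)$ over $\fso(V)$, then it satisfies $\mu(u)p(u+\frac m2)$ over $\fsp(W)$. If it satisfies $\mu(u)$ over $\fsp(W)$, then it satisfies $\mu(u)p(\frac m2-u)$ over $\fso(V)$. The coefficients of $\mu$ may be central elements, as in {\rm(P1)}.
\end{proposition}

\begin{proof}
Put $M=(\Theta\otimes\omega)^*$, and write $x^\Theta$, $x^\omega$ for the actions on $M$ through the two factors. Rescale $f$ so that $x^\omega=-\kappa(f,x)$ for $x\in\g_{\ge2}$, and identify the spaces $V_i$ by means of $f$. Form $X$ on $M\otimes\W$ using the action $x^\Theta$. Then $p(X)=0$, and $X$ preserves $\cT=(M\otimes\W)^{\fu}$ and commutes with $\fh$. On $\cT$ we have $x^\Theta\otimes1=-x^\omega\otimes1-1\otimes x$ for $x\in\fu$. Hence, on $\cT$,
\begin{equation}\label{X}
X=f-Q+\bigl(N+\tfrac12-\gamma+X_0\bigr)+(\text{terms raising the weight in }\W),
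\end{equation}
where
$$Q=\sum_{x_a\in\g_1}x_a^\omega\otimes x^a,\qquad X_0=\sum_{x_a\in\g_0}x_a^\Theta\otimes x^a,\qquad\gamma=\sum_{x_a\in\fu}x^ax_a\in\operatorname{End}\W.$$

{\sl Step 1: a decomposition of $\cT$.} The component of lowest weight of an element of $\cT$ lies in $\cN\otimes V_i$ or in $\cN\otimes W$. Every element of $\cN\otimes W$ is such a component. To see this, let $\mathcal U$ be the tensor product of the enveloping algebra of $\g$ with the Weyl algebra of $\g_1$. For the Kazhdan filtration, the graded module of $\mathcal U/\mathcal U\fu$ is the ring of functions on $f+\g_{\ge-1}$, and this variety is the product of $U$ with the Slodowy slice (\cite{G-G}, Lemma 2.1). So $H^1(\fu,\mathcal U/\mathcal U\fu)=0$, as in \cite{G-G}, Section 5. Thus for $w\in W$ we may complete $1\otimes w$, one weight at a time, to an invariant element of $(\mathcal U/\mathcal U\fu)\otimes\W$. We then apply this element to the vectors of $\cN$.

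Let $\iota:\cN\otimes V\to\cT$ be the inclusion as $\cN\otimes V_1$, and let $\pr:\cT\to\cN\otimes V$ be the $V_{r-1}$-component. By \eqref{X}, the map $\pr X^i\iota$ is $0$ for $i<r-2$ and is the identity for $i=r-2$. Therefore
$$\cT=\cT_W\oplus\bigoplus_{i=0}^{r-2}X^i\iota(\cN\otimes V),\qquad\cT_W=\bigcap_{i=0}^{r-2}\ker(\pr X^i),$$
and the $W$-component identifies $\cT_W$ with $\cN\otimes W$.

{\sl Step 2: four relations.} Define $\fh$-maps $D',B,B',a_i$ by
$$Xt=D't+\iota Bt\quad(t\in\cT_W),\qquad X^{r-1}\iota=B'+\sum_{i=0}^{r-2}X^i\iota a_i,$$
where $D'$ and $B'$ have values in $\cT_W$. The first formula has this shape because $\pr X^i(Xt)=0$ for $i\le r-3$. Put $A'=-a_{r-2}-p_1$. For $t\in\cT_W$ we have $X^it=D'^it+\sum_{s<i}X^s\iota BD'^{\,i-1-s}t$. Taking the $\cT_W$-component of $p(X)t=0$, and then applying $\pr$ to the same equation, we get the first two of the relations
\begin{equation}\label{rel}
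B'B=-p(D'),\qquad BD'=A'B,\qquad D'B'=B'A',\qquad BB'=-p(A').
\end{equation}
The $\cT_W$-component of $p(X)\iota=0$ is the third. Its other components read $a_{i-1}=a_iA'-p_{r-i}$ and $BB'=a_0A'-p_r$, and these give the fourth.

{\sl Step 3: $D'=D+\frac m2$ and $A'=\frac m2-A$.} On each weight space of $\W$, the operator $\gamma$ is the total dimension of the higher weight spaces, plus $1$ if the weight is negative. Let $y_b,y^b$ and $z_c,z^c$ be dual bases of $\fso(V)$ and of $\fsp(W)$. We claim that
$$f^{-1}Q^2=\sum y_b^\omega\otimes y^b+n\ \text{ on }V_{r_1},\qquad -Qf^{-1}Q=\sum z_c^\omega\otimes z^c+\tfrac m2\ \text{ on }W.$$
For $x\in\g_1$ we have $[Q,x^\omega]=[f,x]$. It follows that the two sides of each formula have the same commutator with $x^\omega$, so their symmetrized quadratic parts agree. The constant terms on the left are the values of $\frac12\sum_{x_a\in\g_1}x^ax_a$ on $V_{r_1+1}$ and on $W$. These are $n$ and $\frac m2$, which proves the claim.

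Let $t\in\cT_W$. The $V_{r_1+1}$-component of $Xt$ is zero, so $ft_{V_{r_1}}=Qt_W$. The $W$-component of $Xt$ is then
$$\Bigl(N+\tfrac12-mr_1+\sum z_c^\Theta\otimes z^c-Qf^{-1}Q\Bigr)t_W=\bigl(D+\tfrac m2\bigr)t_W.$$
In $a_{r-2}=\pr X^{r-1}\iota$, all factors from \eqref{X} are $f$, except for either one factor of degree zero or two factors $Q$. The sum of $N+\frac12-\gamma$ over the $V_i$ is $mr_1$, and the sum of $X_0$ over the $V_i$ is $\sum y_b^\Theta\otimes y^b$. Hence $a_{r-2}=A+N+\frac12-\frac m2$, which gives $A'=\frac m2-A$.

We now have $BD=-AB$. If $\beta:\cN_0\to\cN\otimes V$ is an $\fso(V)$-map, with adjoint $\beta^\dagger:\cN_0\otimes V\to\cN$, the definition of $A$ by Casimir elements gives $(A\beta)^\dagger=-\beta^\dagger A$. Apply this to $\beta=B(\cdot\otimes w)$. If $\mu(A)=0$ on $\cN_0\otimes V$, we obtain $B\mu(D)=0$ on $\cN_0\otimes W$. Applying $B'$ proves the first assertion. The second follows in the same way from the last two relations in \eqref{rel}.
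\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part~\ref{m3}, and of the upper bound in part~\ref{m1}]
Formula \eqref{X} holds for any integral grading of a symplectic or orthogonal Lie algebra, with the appropriate constant. Take a principal grading, with principal nilpotent element $f_0$. If $\ell$ is a Whittaker vector and $w$ is the highest weight vector of $\mathrm{st}$, then $X^i(\ell\otimes w)$ has lowest component $\ell\otimes f_0^iw$, as long as this is nonzero. So a module with a nonzero Whittaker vector satisfies no monic polynomial of degree less than $2n$ in the case of $\fsp_{2n}$, or less than $2k-1$ in the case of $\fso_{2k}$.

By (P1) and Proposition~\ref{identity}, $\cN$ satisfies monic polynomials of degree $2k+r$ over $\fsp(W)$ and $2n+r$ over $\fso(V)$. If $\sigma_{n,k}(\pi)\ne0$, projecting the kernel to $\pi$ gives a map with dense image. If $\pi_v$ is generic, $\cN$ therefore has a Whittaker vector for $\fsp(W)$, and $2k+r\ge2n$. If $\sigma_{n,k}(\pi)$ is generic, $\cN$ has a Whittaker vector for $\fso(V)$, and $2n+r\ge2k-1$.
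\end{proof}

We next prove the obstruction. Write the characters of $\C^*$ as $z^a\bar z^b$ with $a-b\in\Z$, so that a principal series has a parameter $(a,b)=(a_i,b_i)_i$. The rank one principal series attached to a root $\alpha$ is reducible exactly when
\begin{equation}\label{red}
\langle a,\alpha^\vee\rangle\text{ and }\langle b,\alpha^\vee\rangle\text{ are nonzero integers of the same sign.}
\end{equation}
If \eqref{red} fails for a simple root, reflection in that root does not change the isomorphism class of the principal series. We begin with odd orthogonal groups, where the determinant is detected by the center.

\begin{lemma}\label{odd}
In each of the following cases there is no nonzero continuous $U$-invariant $O(V)$-map $\Theta_v\hat\otimes\,\omega_v\to\tau$.
\begin{enumerate}
\item $\dim V=2k-1\ge3$, $\dim W=2k+3r-3$, and $\tau$ is induced from the character $|\cdot|_\C^{t_1}\otimes\dots\otimes|\cdot|_\C^{t_{k-2}}\otimes\det$ of $GL_1^{k-2}\times O_3$, where $1,t_1,\dots,t_{k-2}$ are linearly independent over $\mathbb Q$.
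\item $\dim V=1$, $\dim W=r-1$, and $\tau=\det$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $T$ is such a map. Let $\Omega\ne0$ be the quotient of $\Theta_v\hat\otimes\,\omega_v$ by the common kernel of the $Sp(W)$-translates of $T$. The element $(-1_V,-1_W)$ acts trivially on $\omega_v$, and also on the spherical representation $\Theta_v$. Since $-1_V$ acts on $\tau$ by $-1$, the element $-1_W$ acts on $\Omega$ by $-1$. Let $\Pi$ be an irreducible quotient of the Harish-Chandra module for $Sp(W)$ generated by a nonzero $K$-finite vector of $\Omega$. Then $\Pi(-1)=-1$.

In the first case, (P2) and Proposition~\ref{identity} show that $\Pi$ satisfies $q(u)=\prod(u-\frac12-x)$, where $x$ runs over the list
\begin{equation}\label{list}
\pm t_1,\dots,\pm t_{k-2};\qquad\tfrac12;\qquad\tfrac12+\tfrac ir\quad(0\le i<r).
\end{equation}
Let $\lambda$ be its infinitesimal character. By (P3), unless $x$ is a negative integer, $\nu_\lambda(x)$ is at most the number of entries of \eqref{list} in $x+\Z_{\ge0}$. Also $\nu_\lambda(x)=\nu_\lambda(-x)$. So the multiset $\{\pm\lambda_i\}$ is contained in the union of the multisets
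$$\{\pm t_1,\dots,\pm t_{k-2}\},\qquad\{\pm\tfrac12\},\qquad\{x\in\tfrac12+\tfrac1r\Z:|x|<\tfrac32\}.$$
This union has $(2k-4)+2+(3r-1)=\dim W$ elements, so equality holds. The same argument gives the same antiholomorphic infinitesimal character.

Embed $\Pi$ in a principal series with parameter $(a,b)$. Then $\sum(a_i-b_i)$ is odd. Let $c\in\C/\Z$ with $2c\ne0$, and consider the indices with $a_i\in\pm c$. Replacing $(a_i,b_i)$ by its negative does not alter the parity of $a_i-b_i$. After such replacements these $a_i$ and these $b_i$ form the same multiset in the class $c$, so these indices contribute an even number to the sum. No $a_i$ is an integer. There remain two indices, with $a_i,b_i\in\{\pm\frac12\}$. For one of them we must have $a_i=-b_i$, and for the other $a_i=b_i$.

Condition \eqref{red} fails for every root that involves the first of these two indices. We may therefore move that coordinate and invert it freely, and assume that $a_1=\frac12$. Evaluation at the identity is then a highest weight vector in the dual of $\Pi$, whose parameter begins with $-\frac12$. By (P4), $q(0)=0$. But $-\frac12$ is not in the list \eqref{list}, a contradiction.

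In the second case the list consists of $-\frac12$ and the numbers $-\frac12+\frac ir$, $0\le i<r$. The same count shows that $\{\pm\lambda_i\}=\{x\in\frac12+\frac1r\Z:|x|<\frac12\}$. Then $\sum(a_i-b_i)$ is even, again a contradiction.
\end{proof}

For $\dim V=2k$ and characters $\chi=(\chi_1,\dots,\chi_{k-1})$ of $\C^*$, let $I^+(\chi)$ be the representation of $O(V)(\C)$ induced from the character $\chi\otimes1$ of $GL_1^{k-1}\times O_2$. Put $I^-(\chi)=I^+(\chi)\otimes\det$.

\begin{proposition}\label{obstruction}
Let $\dim V=2k\ge4$ and $\dim W=2(k+r-1)$, and suppose that $I^-(\chi)$ is irreducible. Then there is no nonzero continuous $(U^\flat,\psi_f)$-equivariant $O(V)$-map $\Theta_v\to I^-(\chi)$.
\end{proposition}

\begin{proof}
Write $V=V'\oplus L$ with $L=\C w_0$, and let $\tau$ be the representation of $O(V')$ in Lemma~\ref{odd}(1). We first construct a nonzero continuous $O(V')$-map $I^+(\chi)\to\tau\otimes\det$. Such a map amounts to a nonzero distribution on $O(V)$ that transforms on the two sides under the two inducing parabolic subgroups, by a prescribed character of $GL_1^{k-1}\times GL_1^{k-2}$.

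Let $v_1,\dots,v_{k-1}\in V$ and $w_1,\dots,w_{k-2}\in V'$ be bases adapted to the two isotropic flags. Consider the nonzero polynomial functions of $h\in O(V)$
$$\det\bigl((v_a,hw_b)\bigr)_{1\le a,b\le i}\quad(1\le i\le k-2),\qquad\det\bigl((v_a,hw_{b-1})\bigr)_{1\le a,b\le i}\quad(1\le i\le k-1).$$
Call them $\Delta_1,\dots,\Delta_{2k-3}$. They transform under the two parabolic subgroups by algebraic characters of $GL_1^{2k-3}$, and these characters form a basis of the character lattice. So for suitable characters $\eta_i$ of $\C^*$, the function $\prod\eta_i(\Delta_i)$ has the required equivariance. The distribution $\prod\eta_i(\Delta_i)|\Delta_i|^s$ continues meromorphically in $s$ \cite{At}. Its leading Laurent coefficient at $s=0$ is the distribution we want.

Twisting by $\det$ gives a nonzero map $I^-(\chi)\to\tau$. A nonzero map as in the statement has dense image, so its composition with this one is nonzero. By Lemmas~\ref{exchange} and~\ref{seesaw} we obtain a nonzero $(U^\flat_{V',W'},\psi_f)$-equivariant map $T:\Theta_v\to\tau$, where $\dim W'=2k+3r-3$. The map $\xi\otimes\phi\mapsto T(\xi_\phi)$ contradicts Lemma~\ref{odd}.
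\end{proof}

The representations $I^\pm(\chi)$ arise as follows.

\begin{lemma}\label{shape}
Let $\dim V=2k\ge 4$, and let $\sigma$ be an irreducible generic cuspidal representation of $O(V)(\A)$. Suppose that $\sigma$ is not orthogonal to the lift of an irreducible cuspidal representation $\pi_0$ of $Sp_{2k-2}^{(r)}(\A)$. Then $\sigma_v\cong I^\pm(\chi)$ for some $\chi$ and some sign.
\end{lemma}

\begin{proof}
Let $\lambda$ be the infinitesimal character of $\pi_{0,v}$. By (P1) and Proposition~\ref{identity}, $\sigma_v$ satisfies
$$\chi_\lambda(u-\tfrac12)\prod_{i=0}^{r-1}\bigl(u-\tfrac12+\tfrac ir\bigr).$$
An irreducible generic representation of a connected complex group is a full principal series \cite{V}. Let $(a,b)$ be the parameter of a constituent of $\sigma_v|_{SO(V)}$. Then the dual of $\sigma_v$ has a highest weight vector for each signed permutation of $a$. If $x\ne0$, at least one of $\pm x$ is not of the form $-i/r$ with $i\ge0$, so (P4) gives $\nu_a(x)\le\nu_\lambda(x)$. Since $a$ has one more entry than $\lambda$, some $a_i$ is zero. Likewise some $b_{i'}$ is zero.

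If $b_i$ and $a_{i'}$ were both nonzero, they would be nonzero integers with $i\ne i'$. Then \eqref{red} would hold for a root involving $i$ and $i'$, contrary to irreducibility. So one of the inducing characters is trivial. The principal series therefore extends to $O(V)$, and its two extensions are $I^\pm(\chi)$.
\end{proof}

\section{The Lifting from the Orthogonal Group}\label{tower}

Let $\dim V=m\ne2$, and let $\sigma$ be a genuine irreducible cuspidal representation of $O(V)(\A)$. Let $\theta_n(\sigma)$ be the space of functions on $Sp(W)(\A)$, $\dim W=2n$, obtained by integrating the kernels \eqref{FJ} over $[O(V)]$ against $\overline\varphi$, $\varphi\in\sigma$. By \eqref{flat}, it is zero if and only if
\begin{equation}\label{vanish}
\int_{[O(V)]}\overline{\varphi}(h)\,\xi^{U^\flat,f}(h)\,dh=0\qquad\text{for all }\varphi\in\sigma,\ \xi\in\Theta.
\end{equation}
The tower property for the opposite direction is proved in \cite{F-G2}.

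\begin{proposition}\label{first}
There is an $n(\sigma)\le m(r+1)/2$ such that $\theta_n(\sigma)\ne0$ if and only if $n\ge n(\sigma)$. The space $\theta_{n(\sigma)}(\sigma)$ consists of cuspidal functions.
\end{proposition}

\begin{proof}
Let $x\in\Hom(E,V)$ have image $I$, and suppose that the coefficient \eqref{xix} is not identically zero on $\Theta$. We claim that {\sl $I$ is isotropic, and $\xi_x$ is left invariant under $N_I(\A)\subset O(V)(\A)$}.

Let $\ell(\xi\otimes\phi)=(\xi_\phi)_x(1)$, where $\phi$ lies in the Weil representation for $(V,W_0)$ at $v$. Use \eqref{X} for the element $f+x$ and the grading in which $E$ has weight $r$. For $e\in E$ the vector $\ell\otimes e$ is invariant, and it is killed by $p(X)$. The $E^*$-component of this equation is $\ell\otimes(f+x)^re=0$. Since $\langle(f+x)^re,e'\rangle$ is a nonzero multiple of $(xe,xe')$, the space $I$ is isotropic.

The $V_{r-1}$-component is computed as $a_{r-2}$ was in Step 3 above. The additional terms, which come from $\mathfrak{gl}(E)$ and from scalars, have their second factor in $I$. Thus $\sum y_b\ell\otimes y^bxe$ has its second factor in $I$. Pairing with $I^\perp$, we see that $I\wedge I^\perp$, the Lie algebra of $N_I$, kills $\ell$. So $\xi_x$ is left invariant under $N_I(F_v)$. It is also left invariant under $N_I(F)$, which fixes $x$. The product of these two groups is dense in $N_I(\A)$, and the claim follows.

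By \eqref{flat} and Lemma~\ref{constant}, the constant terms of $\theta_n(\sigma)$ along $N_E$ all vanish if and only if all the integrals $\int_{[O(V)]}\overline\varphi\sum_x\xi_x$ vanish. Unfold along the $O(V)(F)$-orbits of $x$; this is legitimate because $\sum|\xi_x|$ has moderate growth. By the claim and the cuspidality of $\varphi$, only $x=0$ contributes. By (T1) and \eqref{vanish}, the constant terms therefore vanish if and only if $\theta_{n-\dim E}(\sigma)=0$. This gives both the persistence of nonvanishing and the cuspidality of the first nonzero lift.

It remains to prove nonvanishing for $\dim W=m(r+1)$. Let $L$ be $V$ with the opposite form, and write $W=(L\otimes S_{r_1})\oplus E\oplus E^*$, where $E$ is a copy of the vector space $V$. Suppose that \eqref{vanish} holds. Integrate further over $[U^\flat_{L,E\oplus E^*}]$ and apply Lemmas~\ref{exchange} and~\ref{seesaw}. Then integrate over $[N_E]$ and apply Lemma~\ref{constant} to $V\oplus L$. We obtain
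$$\int_{[O(V)]}\overline\varphi(h)\sum_{x=(x',x'')\in\Hom(E,V\oplus L)}\xi_x(h)\,dh=0\qquad\text{for all }\varphi,\xi.$$
Convolving $\xi$ with a Schwartz function on $\exp(E\cdot(V\oplus L)_{r-1})(\A)$, we may insert a factor $\beta'(h^{-1}x')\beta''(x'')$, with $\beta',\beta''$ arbitrary test functions. Choose $\beta''$ so that its support contains only one rational point, the identity. Isotropy then forces $x'\in O(V)(F)$. With $x_0=(1,1)$ we get
$$\int_{O(V)(\A)}\overline\varphi(h)\beta'(h^{-1})\xi_{x_0}(h)\,dh=0.$$
Hence $\xi_{x_0}(1)=0$ for all $\xi$. But here $\dim\W=2mr$, and $f+x_0$ has $r$-th power zero and a kernel of dimension $2m$. So it lies in the unique rational orbit of type $(r^{2m})$. This contradicts (T3).
\end{proof}

\section{The case $k<n-r$}\label{below}

In this section we prove the lower bound in Theorem~\ref{main}, part~\ref{m1}. A Schwartz function on an adelic quotient is one that decreases rapidly with all its derivatives. The subgroups over which we integrate have no rational characters. Hence Schwartz functions restrict to Schwartz functions on them, and their integrals against functions of uniform moderate growth converge absolutely. So do the Fourier expansions below.

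Let $E$ be a vector space. Call a function $\tau$ of uniform moderate growth on $[SL(E)]$ {\sl small} if it has the vanishing property in (T2). Fix a full flag $E=E_0\supset E_1\supset\cdots$. Let $Z_b$ be the unipotent radical of the stabilizer of $E_0\supset\dots\supset E_b$, and put $M_b=SL(E_b)Z_b$. We use two Fourier coefficients of $\tau$, for characters that are nontrivial exactly on the $b-1$ simple roots of $GL(E/E_b)$. We write $\tau_b$ for such a coefficient along $Z_{b-1}$, and $\tau^{(b)}$ for such a coefficient along $Z_b$. We put $\tau^{(0)}=\tau$.

Let $\tau$ be small. Then the translates of $\tau^{(b)}$ are small on $SL(E_b)$. Moreover $\tau_b=\tau^{(b)}=0$ for $b>r$, as one sees by expanding along the remaining columns.

\begin{lemma}\label{mirabolic}
Let $\dim E>r$ and $b\ge1$. Let $\tau$ be small, and let $\Psi$ be a Schwartz function on $[M_b]$. Then $\int_{[M_b]}\Psi\tau_b=\sum_{b\le i\le r}\int_{[M_i]}\Psi\tau^{(i)}$ up to further outer integrations over right translates. In particular, $\int_{[M_b]}\Psi\tau_b=0$ if
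$$\int_{[SL(E_i)\ltimes\Hom(E/E_i,E_i)]}\Psi(yg)\tau^{(i)}(yg)\,dy=0\qquad\text{for all }b\le i\le r,\ g\in M_b(\A).$$
\end{lemma}
\begin{proof}
If $b>r$ then $\tau_b=0$. Otherwise expand $\tau_b$ along $Z_b/Z_{b-1}\cong E_b$. The trivial character gives $\tau^{(b)}$. The others give translates of $\tau_{b+1}$ by $M_{b+1}(F)\backslash M_b(F)$, and these vanish if $b=r$. Unfold this sum and repeat. The group in the last display is normal in $M_i$, so the displayed integral is an inner integral of the $i$-th term.
\end{proof}

For an isotropic subspace $E$ of a symplectic space put $P_E^1=SL(E)N_E$. We say that a Schwartz function $\Phi$ on $[Sp(W)]$ has {\sl height at most $c$} if
$$\int_{[P^1_E]}\Phi(yg)\,\tau(y|_E)\,dy=0$$
for all $g$, all isotropic $E$ with $\dim E>c$, and all small $\tau$. Cusp forms have height at most $0$.

Let $J=U\rtimes Sp(W)$ be a Jacobi subgroup of $G$, with any $j\ge0$. For a Schwartz function $\Phi$ on $[Sp(W)]$ and $\alpha\in C_c^\infty(G(\A))$ put
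$$\Phi_\alpha(g)=\int_{[J]}\Phi(x)\theta_\phi(x)\sum_{\gamma\in G(F)}\alpha(x^{-1}\gamma g)\,dx.$$
This is a Schwartz function on $[G]$. If $\alpha\xi$ denotes right convolution, then for automorphic $\xi$
\begin{equation}\label{adjoint}
\int_{[J]}\Phi\,\theta_\phi\,(\alpha\xi)=\int_{[G]}\Phi_\alpha\,\xi.
\end{equation}

\begin{lemma}\label{height}
\begin{enumerate}
\item If $\Phi$ has height at most $c$, then $\Phi_\alpha$ has height at most $c+r$.
\item If $\varphi$ is a cusp form on $G$, $m=1$ and $j\ge1$, then $FJ(\varphi,\phi)(1,\cdot)$ has height at most $r$.
\item If $\Phi$ has height at most $c$ on $Sp_{2l}$ and $l+r_1>c+r$, then $\int\Phi\eta=0$ for all $\eta\in\rho_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Unfold the sum over $\gamma$. It suffices to show that
\begin{equation}\label{inner}
\int_{[J\cap P_E^1]}\Phi\,\theta_\phi\,\tau=0
\end{equation}
for every isotropic $E\subset\W$ with $\dim E>c+r$, every small $\tau$, every $\phi$ and every translate of $\Phi$. By the Bruhat decomposition we may move $E$ by $J(F)$ so that it is the sum of a subspace $E_W\subset W$ and the span of some of the $s_i$.

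For $i\le j$ put $\epsilon_i=1$ if $s_i\in E$, $\epsilon_i=-1$ if $s_{2j+1-i}\in E$, and $\epsilon_i=0$ otherwise. If $\epsilon_i>\epsilon_{i+1}$ for some $i$, or if $\epsilon_j=1$, then $N_E$ contains a root subgroup of $U$ that acts on $\omega$ by a nontrivial character. In that case \eqref{inner} holds. We may therefore assume that
$$E=E_W\oplus\langle s_{2j-a+1},\dots,s_{2j}\rangle,\qquad 0\le a\le j.$$
Choose the flag with $E_a=E_W$ so that $U\cap P_E^1$ maps onto $Z_a$. We have $J\cap P_E^1=(U\cap P_E^1)\rtimes P^1_{E_W}$. Expand $\theta_\phi=\sum_{y\in E_W^*}\theta_y$ along the subgroup $E_W$ of the Heisenberg group. By the formulas for the Weil representation, $\theta_y$ is left invariant under $P^1_{E'}(\A)$ for every $E'\subset\ker y$.

The term $y=0$ gives an integral of $\Phi\,\tau^{(a)}$ over $[P^1_{E_a}]$. It is zero if $a>r$ because $\tau$ is small, and it is zero if $a\le r$ because then $\dim E_a>c$. If $a<j$, the subgroup $E_W$ of the Heisenberg group lies in $N_E$, and no other term contributes.

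If $a=j$, each orbit of nonzero $y$ unfolds to integrals of the form $\int_{[M_{a+1}]}\Psi\tau_{a+1}$. Here $E_{a+1}=\ker y$, and $\Psi$ is the constant term of a translate of $\Phi\theta_y$ along $N_{E_W}$. The integrals in Lemma~\ref{mirabolic} are multiples of integrals of $\Phi\,\tau^{(i)}$ over $[P^1_{E_i}]$ with $i\le r$. They vanish since $\dim E_i>c$.

(2) Let $\dim E>r$. By \eqref{flat} and Lemma~\ref{constant}, we must show that $\int_{[SL(E)]}\tau\sum_{x\in E^*}\varphi_x=0$ for cusp forms $\varphi$. We have $\varphi_0=0$. The other terms unfold to integrals over $[M_1]$, with $E_1=\ker x$. For $1\le i\le r$, the integral of $\varphi_x$ over $[\Hom(E/E_i,E_i)]$ contains the constant term of $\varphi$ along $\mathbf N_{E_i}$, and $E_i\ne0$. So it is zero, and Lemma~\ref{mirabolic} applies.

(3) By \eqref{adjoint} and Dixmier--Malliavin, it suffices to show that $\Phi_\alpha$ pairs to zero with $\Theta_{2N}$, where $j=r_1$ and $N=l+r_1$. By part (1), $\Phi_\alpha$ has height at most $c+r<N$. Pair it with the Siegel Eisenstein series of (T1) and unfold in the domain of convergence. The inner integral is over $[P^1_E]$ with $E$ Lagrangian, against a function that is small by (T2). So the pairing is identically zero, and so are its residues.
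\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}, part~\ref{m1}]
Let $k<n-r$ and $l=n-k+r_1+1$, so that $l+r_1>2r$. If $n>l$, the period \eqref{period} is the pairing of $\eta\in\rho_l$ with $FJ(\overline\varphi,\phi)$. If $n\le l$, then by \eqref{adjoint} it is a sum of pairings of elements of $\rho_l$ with functions $\overline\varphi_\alpha$. In both cases the function paired with $\rho_l$ has height at most $r$, by parts (2) and (1) of Lemma~\ref{height}. By part (3) the period is zero. Proposition~\ref{criterion} shows that $\sigma_{n,k}(\pi)$ is not generic.
\end{proof}

\section{Generic Cusp Forms on the Orthogonal Group}\label{sigma}

Let $V$ be split of dimension $2k$. Let $\mathcal C_0$ be the closed span of the genuine cusp forms on $O(V)(\A)$ all of whose Whittaker coefficients vanish identically.

\begin{proposition}\label{existence}
Suppose that $k=2$ or $k\ge r_1+2$. Then there is a genuine irreducible cuspidal representation $\sigma$ of $O(V)(\A)$, orthogonal to $\mathcal C_0$, such that $\sigma_w$ is supercuspidal at some finite place $w$, and $\sigma_v\cong I^\pm(\chi)$ for some $\chi$ and some sign.
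\end{proposition}

Suppose first that $k=2$. Then $\mathcal C_0=0$, because the maximal unipotent subgroup is the product of the two simple root groups. The cover pulls back to $Spin(V)=SL_2\times SL_2$ as two commuting covers of $SL_2$, which are interchanged by a rational reflection. Poincar\'e series provide a genuine cuspidal representation $\tau$ of this cover of $SL_2$ that is supercuspidal at a finite place $w$. Then $\tau\boxtimes\tau$ descends to the image $H_1$ of $Spin(V)(\A)$.

The group $H_1$ is normal in $O(V)(\A)$, it meets $O(V)(F)$ in the image of $Spin(V)(F)$, and $O(V)(F)H_1$ is closed. Induce the closed span of the $O(V)(F)$-conjugates of $\tau\boxtimes\tau$ from $O(V)(F)H_1$ to $O(V)(\A)$. We get a nonzero subspace of $L^2([O(V)])$ that is supercuspidal at $w$, hence cuspidal, and is isotypic of type $\tau_v\boxtimes\tau_v$ under $SO(V)(F_v)$. This type is a principal series whose second inducing character is trivial. Any irreducible summand will serve as $\sigma$.

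For the rest of the section let $k\ge r_1+2$ and $\dim W=2k-2$. We shall find $\sigma$ in the lift of a cuspidal representation $\pi_0$ of $Sp(W)$. In Proposition~\ref{criterion} we now have $l=r_1$ and $j=k-1-r_1\ge1$. By (T3) for $\Theta_{2r-2}$ and Lemma~\ref{seesaw}, the space $\rho=\rho_{r_1}$ is nonzero for some quadratic line. Fix the corresponding generic character.

Choose a finite place $w$ of large residual characteristic, at which all the data and some nonzero vector of $\rho$ are unramified, and at which (T4) holds. Let $\cO$, $\varpi$ and $\mathbb F_q$ be the ring of integers, a uniformizer and the residue field.

We use the compact groups of Rodier and M\oe glin--Waldspurger \cite{M-W}; see \cite{P} for covers. In a symplectic group put $K_M=\exp\varpi^M\g(\cO)$. For integral $z$, the function $\psi_{\varpi^{-2M}z}$ is a character of $K_M$. Given a grading, conjugation by a value of its cocharacter takes $K_M$ to
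$$K_M'=\exp\bigoplus_i\varpi^{M(1-i)}\g_i(\cO),$$
and takes $\varpi^{-2M}z$ to $z$ for $z\in\g_{-2}$. The part of $K_M'$ of degree $\le0$ shrinks to the identity as $M$ grows. This has the following consequence for integral $z\in\g_{-2}$.

\smallskip
$(*)$ {\sl Let $\ell$ be a linear form that transforms by $\psi_z$ under the positive part of every $K'_M$, and let $\ell(\xi)\ne0$. Then for large $M$, $\ell$ takes the same value on the $(K'_M,\psi_z)$-projection of $\xi$.}
\smallskip

\begin{lemma}\label{allgeneric}
Let $D_1\in\fsp_{r-1}(\cO)$ be a sum of negative simple root vectors with unit coefficients. For all large $M$, the character $\psi_{\varpi^{-2M}D_1}$ of $K_M$ occurs in $\rho$.
\end{lemma}
\begin{proof}
Let $\rho_w$ be an irreducible unramified subquotient of $\rho$ at $w$. By $(*)$ it is enough to show that $\rho_w$ is generic for every generic character. Embed $\rho_w$ in the principal series induced from an irreducible genuine representation $\tau$ of the covering torus. Given a generic character, choose a hyperspecial subgroup $K$ in the standard apartment such that the character induces a generic character of the maximal unipotent subgroup of the finite quotient of $K$. The cover splits over $K$.

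By the commutator formula for the covering torus, the restriction of $\tau$ to the maximal compact subgroup of the torus is stable under twisting by all characters of order dividing $r$. Each coordinate thus has $r$ possible values, and there are only $r_1$ coordinates. So some character in this restriction has coordinates that are not self-inverse and are distinct up to inversion. Its stabilizer in the Weyl group is trivial.

By Jacquet's lemma, $\rho_w$ contains the corresponding irreducible principal series of $Sp_{r-1}(\mathbb F_q)$. Hence $\rho_w$ has a nonzero vector that transforms under the pro-$p$ Iwahori subgroup by the given generic character. As a function in the induced representation, such a vector is supported on the Iwahori orbit of the long Weyl element. Its Jacquet integral is a nonzero multiple of its value at that element, and so is nonzero.
\end{proof}

Let $P_1$ be the minimal polynomial over $\mathbb F_q$ of a generator of $\mathbb F_{q^{k-1}}^*$, and put $P(t)=P_1(t^2)$. Then $P$ is irreducible. Also $(-1)^{k-1}P(0)$ is the norm of the generator, so it is not a square.

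\begin{lemma}\label{poincare}
There is a $D_0\in\fsp(W)(\cO)$, with characteristic polynomial $P$ modulo $\varpi$, such that the following holds. For all large $M$ there is an irreducible cuspidal $\pi_0$ that contains the character $\psi_{\varpi^{-2M}D_0}$ of $K_M$ and has a generic lift to $O(V)$.
\end{lemma}
\begin{proof}
In this proof $f$, $\fu$ and the grading belong to the Jacobi subgroup $J\subset Sp(W)$ of \eqref{period}. We take
$$D_0=-f+y+s_1\cdot b+D_1\in-f+D_1+\fu(\cO),$$
with $y\in\fu\cap\fsp(S_j)$, $b\in\cO^{r-1}$, and $D_1$ as in Lemma~\ref{allgeneric}. Its characteristic polynomial is
$$t^{r-1}a(t)+c\,t^{r-1}\langle b,(t-D_1)^{-1}b\rangle.$$
Here $c$ is a unit, and $a(t)$ is the characteristic polynomial of $-f+y$ on $S_j$, which can be any even monic polynomial of degree $2j$. Let $b=\beta(D_1)b_0$, where $b_0$ is the first basis vector and $\beta$ is an even polynomial. The second summand is then the truncation of $c'\beta(t)^2$ modulo $t^{r-1}$, and the choice of $D_1$ makes $c'$ any unit. Since $P(0)\ne0$ and $q$ is odd, we can obtain $P$.

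Let $\alpha_w$ be the character $\psi_{\varpi^{-2M}D_0}$, transported to $K'_M$ and extended by zero. The reduction of $D_0$ lies in no proper parabolic subalgebra, so $\alpha_w$ is a cuspidal function. Its restriction to $J\cap K'_M$ is $\psi_{-f+\varpi^{-2M}D_1}$. Take $\eta\in\rho$ as in Lemma~\ref{allgeneric}, and take $\phi$ unramified at $w$. Then $\theta_\phi\eta$ is a nonzero function on $[J]$ that transforms by this same character. By weak approximation we may translate it away from $w$ so that it is nonzero at the identity.

Complete $\alpha_w$ to a test function $\alpha$, and form the cuspidal function $\varphi(g)=\sum_{\gamma\in Sp(W)(F)}\alpha(\gamma g)$. The variety $Sp(W)/J$ is quasi-affine, so its rational points are discrete. Thus if the support of $\alpha$ away from $w$ is small, the period of $\varphi$ unfolds to the single term $\int_{J(\A)}\overline\alpha\,\theta_\phi\eta$. This is nonzero for a suitable such $\alpha$. Some irreducible cuspidal component of $\varphi$ then has a nonzero period, and Proposition~\ref{criterion} applies.
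\end{proof}

We return to the groups attached to $(V,W)$ with $j=r_1$. Let $\Omega_w$ be the space of $U(F_w)$-coinvariants of $\Theta_w\otimes\omega_w$. The next lemma is a $p$-adic counterpart of Proposition~\ref{identity}. Dual lattices are taken with respect to $\psi_w\circ\kappa$.

\begin{lemma}\label{micro}
There is an $M_0$ with the following property. Let $\fk\subset\varpi^{M_0}\fh(\cO)$ be a lattice such that $\exp\fk$ is a group, and let $\psi_{A_1}\otimes\psi_{D_2}$ be a character of $\exp\fk$ that occurs in $\Omega_w$. Then the coset $(A_1,D_2)+\fk^\perp$ contains a pair $(A,D)$ such that either $D$ is singular or $\det(t-A)=t^2\det(t-D)$.
\end{lemma}
\begin{proof}
Choose $M_0$ so that the character expansion of $\Theta_w$ is valid on $K_{M_0}$. Let $z_1\in\fh$ represent the given character by means of the form $\kappa$ of $\g$. Evaluate an equivariant linear form on $\Omega_w$ at the unramified vector of $\omega_w$, which generates $\omega_w$ under $U$. We get a nonzero form on $\Theta_w$ to which $(*)$ applies. So for large $M'$, the character $\psi_{f+z_1}$ of $\exp(\fk)K'_{M'}$ occurs in $\Theta_w$.

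Conjugate this group into $K_{M_0}$ and compute the multiplicity by the character expansion. By (T4), there is a $z$ with $z^r=0$ such that
$$z\in f+\varpi^{M'}\g(\cO),\qquad\text{and the $\fh$-component of $\varpi^{-2M'}z$ lies in }z_1+\fk^\perp.$$
We have $\g(\cO)=[f,\g(\cO)]+\g_{\ge0}(\cO)$. By Hensel's lemma we may conjugate $z$ by $K_{M'}$ into $f+\g_{\ge0}$. Since $[f,\g]$ is orthogonal to $\fh$, this changes the $\fh$-component of $z$ by an element of $\varpi^{2M'}\fh(\cO)$. So the second condition is preserved.

Steps 1 and 2 of the proof of Proposition~\ref{identity} now apply with $\cT=\W$, $X=z$ and $p(u)=u^r$. Let $A$ be the sum of the diagonal blocks of $z$ on the $V_i$, and let $D$ be its diagonal block on $W$. The pair $(A,D)$ represents the restriction of $\kappa(z,\cdot)$ to $\fh$, and \eqref{rel} reads
$$B'B=-D^r,\qquad BD=-AB,\qquad BB'=A^r.$$
If $D$ is invertible, then $B$ is injective and $A$ is nilpotent on its two-dimensional cokernel. Hence $\det(t-A)=t^2\det(t-D)$. The pair $\varpi^{-2M'}(A,D)$ is the one we want.
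\end{proof}

\begin{proof}[Proof of Proposition~\ref{existence} for $k\ge r_1+2$]
Take $M>M_0+2$ and $\pi_0$ as in Lemma~\ref{poincare}. Let $\Omega_0$ be the $(K_M,\psi_{\varpi^{-2M}D_0})$-isotypic part of $\Omega_w$. We claim that all proper Jacquet modules of $\Omega_0$ for $SO(V)(F_w)$ vanish.

Suppose not, and take an irreducible subquotient of a Jacquet module for a Levi subgroup $L=GL_a\times SO_{2k-2a}$, $a\ge1$. We use the theory of unrefined minimal $K$-types (\cite{M-P}, and \cite{H-W} for covers). It gives a point $x$ of the building of $L$, a number $d\ge M_0+1$ and an element $A_1\in\mathfrak l_{x,-1-d}$, such that the character $\psi_{A_1}$ of $L_{x,d}$ occurs in this subquotient. Moreover, either $d=M_0+1$ or the type is nondegenerate. In the latter case $A_1$ has an eigenvalue of valuation $-1-d$, since the residual characteristic is large.

After translating $x$ by the center of $L$, Jacquet's lemma shows that the character $\psi_{A_1}$ of $SO(V)_{x,d}$ occurs in $\Omega_0$. A conjugate of $\fso(V)_{x,d}$ lies in $\varpi^{M_0}\fso(V)(\cO)$. By Lemma~\ref{micro} there is an $A\in A_1+\fso(V)_{x,(-1-d)+}$ such that $\varpi^{2M}A$ has characteristic polynomial $t^2P(t)$ modulo $\varpi$.

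The eigenvalues of $A$ and of $A_1$ have valuation at least $-1-d$, and they agree up to terms of larger valuation. Hence $1+d\ge2M$. The type is therefore nondegenerate, which forces $1+d=2M$. So $\varpi^{2M}A_1$ also has characteristic polynomial $t^2P(t)$ modulo $\varpi$.

That characteristic polynomial has the form $\pm Q_1(t)Q_1(-t)Q_2(t)$, where $Q_2$ belongs to an element of the split algebra $\fso_{2k-2a}$. Since $P$ is irreducible and even, we get $a=1$ and $Q_2\equiv P$. But $(-1)^{k-1}Q_2(0)$ is the square of a Pfaffian, while $(-1)^{k-1}P(0)$ is not a square. This proves the claim.

As a representation of $O(V)(F_w)$, the lift of $\pi_0$ is a quotient of a sum of copies of $\Omega_0$. It is therefore supercuspidal at $w$, and consists of cuspidal functions. It is generic, so it is not orthogonal to some irreducible cuspidal $\sigma\subset\mathcal C_0^\perp$. Then $\sigma$ is generic, $\sigma_w$ is supercuspidal, and Lemma~\ref{shape} describes $\sigma_v$.
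\end{proof}

\section{The case $k=n-r$}\label{edge}

For a finite place $w$, let $\epsilon_{v,w}(h)=\det(h_v)\det(h_w)$. This is an automorphic character of $O(V)(\A)$, and it is trivial on $SO(V)(\A)$.

\begin{proof}[Proof of Theorem~\ref{main}, part~\ref{m2}]
The condition on $n$ says that $k=n-r$ is $2$ or is at least $r_1+2$. Let $\sigma$ be given by Proposition~\ref{existence}. Multiplication by $\epsilon_{v,w}$ preserves $\mathcal C_0$ and interchanges $I^+(\chi)$ and $I^-(\chi)$. So we may assume that $\sigma_v\cong I^-(\chi)$.

Suppose that $\theta_{k+r-1}(\sigma)\ne0$. By \eqref{vanish}, the projection of $\xi^{U^\flat,f}$ to $\sigma$ is not always zero. Fixing the data away from $v$, we obtain a map that is excluded by Proposition~\ref{obstruction}. Hence $n'=n(\sigma)\ge k+r$.

By Proposition~\ref{first}, $\theta_{n'}(\sigma)$ is a nonzero space of cuspidal functions. Choose an irreducible cuspidal $\pi$ on $Sp_{2n'}^{(r)}(\A)$ that is not orthogonal to it. Interchanging the two integrations, we see that the lift $\Sigma$ of $\pi$ to $O(V)$ is not orthogonal to $\sigma$.

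As a smooth representation of $O(V)(F_w)$, the space $\Sigma$ has its supercuspidal part $\Sigma_0$ as a direct summand. Since $\sigma_w$ is supercuspidal, $\Sigma_0$ is not orthogonal to $\sigma$. The functions in $\Sigma_0$ are cuspidal, and they do not all lie in $\mathcal C_0$, because $\sigma$ is orthogonal to $\mathcal C_0$. Thus $\sigma_{n',k}(\pi)$ contains generic cusp forms. By part~\ref{m1} we have $n'\le k+r$. Therefore $n'=k+r=n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{descent}]
Let $\dim V=1$. Since $r$ is odd, the cover of $O(V)(\A)$ splits uniquely, and we may regard $\sigma=\epsilon_{v,w}$ as a genuine representation. Its lift $\theta_l(\sigma)$ is a subspace of $\rho_l$. By Lemma~\ref{odd}(2) it is zero for $l=r_1$. So by Proposition~\ref{first}, for $l=n(\sigma)>r_1$ the space $\rho_l$ contains a nonzero cusp form $\eta$.

The function $\overline\eta$ has height at most $0$ and pairs nontrivially with $\rho_l$. Lemma~\ref{height}(3) gives $l+r_1\le r$. Hence $l=r_1+1$, and $\rho_l$ is the descent of $\Theta_{2r}$ to $Sp_{r+1}^{(2r)}(\A)$.
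\end{proof}

\end{document}
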